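# Giant glitches in weakly damped rotating supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulated glitches in dipolar supersolids typically expel one or two vortices, while a large pulsar glitch moves trillions. We connect the two scales analytically, in a point-vortex model of a large pinned supersolid that retains all vortex interactions. We prove that, for weak damping, a single unpinning event starts a macroscopic avalanche with probability tending to one. In an array of well-separated vortices, the avalanche releases at least half of the stored angular momentum. The spin-up is then at least $fv_c/2R$, where $f$ is the superfluid fraction, $v_c$ the unpinning velocity and $R$ the radius.

---

Ultracold gases give access to processes that, in nature, are hidden from view. Their value as simulators depends on knowing how a result obtained in a small sample carries over to a large one. Few cases test this as severely as the interior of a neutron star.

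Pulsars slow down steadily, apart from sudden spin-ups known as glitches. In the standard picture, vortices pinned to the crust keep the neutron superfluid rotating faster than the solid, until they unpin and hand over the excess angular momentum [1,2]. A large glitch of the Vela pulsar requires some $10^{13}$ vortices to cross a given radius. What keeps so many vortices moving, when each can be pinned again? And how much of the reservoir is spent before they stop?

Poli *et al.* [3] brought these questions to dipolar supersolids, where vortices have since been observed [4]. Solving the damped extended Gross–Pitaevskii equation (eGPE), they found glitches that grow with the superfluid fraction and typically involve one or two vortices. How this scales to many vortices was left open [5].

Avalanches have been seen in Gross–Pitaevskii [6,7], point-vortex [8] and hydrodynamic [9] simulations. A leading explanation is the knock-on of pinned vortices by moving ones [10,11], whose feasibility has been assessed from the mean free path of one vortex [12]. Single-vortex simulations also show hysteresis between unpinning and repinning [13,14]. Analytical estimates of the glitch size either assume a collective release [15] or follow an approximate depletion region with immediate recapture [16]. To our knowledge, no earlier work proves that interacting vortices subject to recapture sustain a macroscopic avalanche.

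Here, we give such a proof. We call a glitch *giant* if it releases a fraction of the reservoir that stays finite as the system grows. The key observation is that an avalanche can only end through a stage in which exactly one vortex is free. That stage can be controlled exactly, so the chaotic many-vortex motion before it never has to be solved.

We begin with the model. Consider a thin annular layer of supersolid of radius $R$, with local coordinate $z=x+iy$ in the frame of the crystal, where $x$ points outward and $y$ along the rotation. The superfluid leads the crystal by the lag $v=v_s-R\Omega$. We represent the layer by a periodic cell of area $A=L^2$ holding $N\ge2$ vortices of circulation $\kappa=h/m$, with $N\kappa/A=2\Omega$. The cell is oriented generically, meaning that no period is purely azimuthal. The flow at vortex $j$ is

$$u_j=iv-i\sum_{k\ne j}\nabla G(z_j-z_k),\tag{1}$$

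where $\nabla=\partial_x+i\partial_y$ and $G$ is the periodic logarithmic interaction. A pinned vortex is at rest, and a free one obeys

$$\dot z_j=(1-i\gamma)u_j,\tag{2}$$

with $\gamma$ the damping parameter of the eGPE. Vortex motion feeds back on the lag and on the crystal through

$$M\dot v=-\sum_j\mathrm{Re}\,\dot z_j,\qquad R\dot\Omega=-f\dot v,\tag{3}$$

where $M=(1-f)A/\kappa$ and $0<f<1$. The braking torque is taken to be so weak that it only raises $v$ between glitches.

The crystal acts on the vortices through two rules.

(i) A pinned vortex is released when $|u_j|$ reaches $v_c$.

(ii) A free vortex with $|u_j|<v_c$ can be recaptured where it is. Captures occur singly and at random, at a rate per vortex that may depend on the whole configuration but never exceeds $\nu$.

Capture by a static potential requires dissipation [12,17], so the natural scaling is $\nu\propto\gamma$. Our strongest bound uses one more rule.

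(iii) Pinned vortices are initially at least $D$ apart, and no capture occurs within $D$ of a pinned vortex.

With $d=\hbar/mv_c$, we choose $D=\sqrt{dL}$ and call the array *dilute* when $(Nd/L)^2\ln(L/d)\ll1-f$. Rule (iii) then excludes only a fraction $\pi Nd/L\ll1$ of the area. The flow induced at a pinned vortex by all other pinned ones is at most $\varepsilon=O(v_c\sqrt{Nd/L})$.

The origin of the avalanche can be seen with two vortices. A pinned vortex cancels the lag at one point next to it. A free vortex at that point would be at rest, but by action and reaction it *doubles* the flow at the pinned one. For $v>v_c/2$, a pinned vortex therefore cannot stop a free one. Nor can the free vortex avoid the pinned ones forever, because its streamline keeps meeting them at new impact parameters. It must unpin one, unless it is captured first.

For the full $N$-vortex problem, define the stalling lag

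$$v_*=\begin{cases}v_c/2+\varepsilon&\text{with rule (iii)},\\(1-1/N)\,v_c&\text{without it}.\end{cases}\tag{4}$$

Our main result, proved in the Supplemental Material, is the following. *Fix the cell, a margin $0<\eta\le v_c/2$, and a bound $E_0$ on the initial energy (S2). There are constants $T<\infty$ and $\gamma_0>0$, independent of $\gamma$, $\nu$ and the initial positions, with this property. For $0<\gamma\le\gamma_0$, once any vortex unpins, the lag falls to $v_*+\eta$ or below before all vortices are pinned again, except with probability at most*

$$p=\nu T\left(1+\frac{\nu E_0}{4\gamma\eta^2}\right).\tag{5}$$

*Outside the same exceptional event, the lag at which the avalanche stops is at most $v_*+\eta+\delta$, with $\delta$ given by Eq. (S8). For a dilute array obeying (iii), $\delta\ll v_c$.*

The probability $p$ vanishes as $\gamma\to0$ for $\nu\propto\gamma$, and more generally for $\nu\ll\sqrt\gamma$. The effect is collective. One flight lasting $1/\nu$ changes the lag by only about $\gamma v/\nu M$, which tends to zero for $\gamma\ll\nu\ll\sqrt\gamma$. The avalanche nevertheless lowers it by a fixed amount.

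Under rule (iii), the first vortex unpins at a lag between $v_c-\varepsilon$ and $v_c$. Taking a dilute array and then weak damping, Eq. (3) gives the glitch size

$$\left[\tfrac12-o(1)\right]\frac{fv_c}{R}\le\Delta\Omega\le2\,\frac{fv_c}{R}\tag{6}$$

with probability tending to one. The stored angular momentum is proportional to $v$, so at least half of it is released, whatever the value of $N$. Without rule (iii), a glitch starting from an array with $\varepsilon\ll v_c/N$ still reaches a spin-up of at least $[1-o(1)]fv_c/NR$.

The passage of one vortex through the layer gives $\Delta\Omega_1=f\hbar/[(1-f)mR^2]$. This is the analogue of the single-vortex events of Ref. [3]. The lower bound in Eq. (6) exceeds it by the factor $(1-f)R/2d$, which is the number of vortices crossing the layer and grows without limit with $R$. As an illustration, Vela-like values $f=0.02$, $v_c/R=10^{-2}\,\mathrm{s^{-1}}$, $R=10$ km and $\Omega=70\,\mathrm{s^{-1}}$ give $\Delta\Omega/\Omega\gtrsim1.4\times10^{-6}$ and about $10^{13}$ vortices.

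Equation (6) also quantifies the role of the superfluid fraction. At fixed $v_c$, the glitch grows in proportion to $f$, in line with the trend of Ref. [3]. At fixed pinning force per unit length, $F_p=f\rho\kappa v_c$ with $\rho$ the mass density, the lower bound is $F_p/2\rho\kappa R$ and does not depend on $f$. A similar cancellation is known for the *largest possible* pulsar glitch [18]. Here it holds for the size that a glitch must reach. Finally, every glitch starts at nearly the same lag, so the wait until the next one is proportional to its size, a correlation seen in PSR J0537−6910 [19].

These results concern the model (1)–(3) with the stated rules, and are not a theorem about the eGPE. The crystal is rigid, and the periodic cell does not describe an avalanche front or the edge of a trap. The constants $T$ and $\gamma_0$ are shown to exist but are not computed. The small crystals of Ref. [3] lie outside the dilute regime, and whether a neutron-star crust has a small enough capture rate remains open.

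In summary, weak damping turns the unpinning of one vortex into a glitch whose size is set by the critical lag rather than by the quantum of circulation. The regime requires many vortices and long flights between captures, which points to large, cold, weakly modulated supersolids as the place to look for it. Natural next steps are to compute $\nu$ from the eGPE and to include the vibrations of the crystal.

---

# Supplemental material

## Formalism

Let $\Lambda$ be the lattice of periods. The interaction $G$ is the even periodic solution of

$$\nabla^2G=-\kappa\Big[\sum_{\lambda\in\Lambda}\delta(z-\lambda)-\frac1A\Big],$$

normalized by $\min G=0$. It diverges to $+\infty$ at the origin. With $|z|$ the distance on the torus, and constants $C,C_1$ depending only on the shape of the cell,

$$G\le\frac{\kappa}{2\pi}\Big[\ln\frac{L}{|z|}+C\Big],\qquad \Big||\nabla G|-\frac{\kappa}{2\pi|z|}\Big|\le\frac{C\kappa}{L},\qquad|\nabla G|\le\frac{C_1\kappa}{2\pi|z|}.\tag{S1}$$

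In complex notation, the vortex law used for supersolids in Ref. [5] reads $\dot z=(1-i\gamma)[u-i(\hbar/m)\nabla\ln\sqrt n]$, where $n$ is the crystal density. Our modeling assumption is to replace the last term by rules (i) and (ii).

Equation (3) follows from two conservation laws. By the Josephson relation, radial vortex motion changes the mean superflow at the rate $\dot v_s=-(\kappa/A)\sum_j\dot x_j$. The angular momentum of the layer is

$$(1-f)I\Omega+\frac{fIv_s}{R}=I\Big(\Omega+\frac{fv}{R}\Big),$$

where $I$ is the rigid moment of inertia. Its conservation gives $R\dot\Omega=-f\dot v$, and hence $\dot v_s=(1-f)\dot v$. Between glitches $v_s$ is fixed, so a torque $N_{\rm em}$ restores the lag in the time $(1-f)I\Delta\Omega/fN_{\rm em}$.

The energy, in units of $f\rho\kappa$, is

$$E=\tfrac12Mv^2+\Phi,\qquad\Phi=\sum_{j<k}G(z_j-z_k)\ge0.\tag{S2}$$

Moving vortex $j$ changes $v$ according to Eq. (3), so the total gradient of $E$ with respect to $z_j$ is $-v+\nabla_j\Phi=iu_j$. Equation (2) then gives

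$$\dot E=-\gamma\sum_{\rm free}|u_j|^2.\tag{S3}$$

Releases and captures leave $E$ unchanged, so $0\le E\le E_0$ and vortices never collide. Captures have a bounded rate, and each vortex must be recaptured between two releases. The evolution is therefore defined for all times.

Since $\nabla G$ is odd, pair terms cancel in the sum of Eq. (1):

$$\sum_{j=1}^Nu_j=iNv.\tag{S4}$$

In particular, $|v|\le v_c$ whenever all vortices are pinned, which gives the upper bound in Eq. (6).

To define $\varepsilon$, take at most $N$ points that are at least $D$ apart and at least $D/2$ from a point $z$. Let $r_k$ be the distance from $z$ to the $k$th nearest. Disjoint disks of radius $D/2$ around the first $k$ points fit inside a disk of radius $2r_k$, so $r_k\ge D\sqrt k/4$. By Eq. (S1), these points induce at $z$ a speed of at most

$$\sum_k\frac{C_1\kappa}{2\pi r_k}\le8C_1v_c\frac{\sqrt N\,d}{D}\equiv\varepsilon.\tag{S5}$$

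Under rule (iii), the first release therefore requires $v\ge v_c-\varepsilon$.

## Motion of the free vortices

Let $K\ge1$ be the number of free vortices, and put $v_1=v_*+\eta$. We first show that the free vortices cannot stall:

$$\sum_{\rm free}\mathrm{Im}\,u_j\ge2\eta K\qquad\text{whenever }v\ge v_1.\tag{S6}$$

Without rule (iii), use Eq. (S4) and the bound $\mathrm{Im}\,u_j\le v_c$ for pinned vortices. The sum is at least

$$Nv-(N-K)v_c\ge N\eta+(K-1)v_c\ge2\eta K.$$

With rule (iii), let $J$ be the number of pinned vortices that have a free one closer than $D/2$. A free vortex can be that close to only one pinned vortex, so $J\le K$. Sum Eq. (1) over these $J$ pinned vortices and the $K$ free ones. Their mutual terms cancel. All other vortices are pinned and at least $D/2$ from every member of this group, so Eq. (S5) applies. With $w=v-\varepsilon\ge v_c/2+\eta$,

$$\sum_{\rm free}\mathrm{Im}\,u_j\ge(K+J)w-Jv_c\ge K\min(w,\,2w-v_c)\ge2\eta K.$$

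This proves Eq. (S6).

By the Cauchy–Schwarz inequality, $\sum_{\rm free}|u_j|^2\ge4\eta^2K$ when $v\ge v_1$. Integrating Eq. (S3) gives, for every realization,

$$\int_{\{t:\,v\ge v_1\}}K\,dt\le\frac{E_0}{4\gamma\eta^2}.\tag{S7}$$

## Unpinning by a lone vortex

Let $\mathcal K$ be the set of states with one free vortex, $E\le E_0$, $v\ge v_1$, and $|u_j|\le v_c$ at every pinned vortex. If rule (iii) is used, we also impose its spacing. The energy bound keeps the vortices apart, so $\mathcal K$ is compact and the equations of motion are smooth near it.

We claim that *there are $T$ and $\gamma_0>0$ such that, for $\gamma\le\gamma_0$, no solution with one free vortex stays in $\mathcal K$ for a time $T$.* The argument is in the spirit of Arnold's analysis of Hamiltonian flows on a torus [20], but is self-contained.

Suppose the claim is false. Then there are solutions with $\gamma_n\to0$ that stay in $\mathcal K$ for times tending to infinity. By compactness and continuous dependence, some solution with $\gamma=0$ stays in $\mathcal K$ forever. Its limit set $\Gamma$ is nonempty and compact. It consists of complete trajectories with the same pinned positions and the same energy $E$.

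On $\Gamma$, the lag is a function of the position $z$ of the free vortex:

$$v=V(z)=\sqrt{2[E-\Phi(z)]/M}.$$

We can thus view $\Gamma$ as a closed periodic subset of the plane that contains no pinned vortex. By Eq. (3), the function

$$\psi(z)=x+MV(z)$$

is constant on each trajectory, and we call its value the *level*. It is smooth near $\Gamma$ and satisfies

$$\psi(z+\lambda)=\psi(z)+\mathrm{Re}\,\lambda,\qquad\partial_x\psi=\frac{V-\partial_x\Phi}{V}=\frac{\mathrm{Im}\,u}{V}.$$

Equation (S6) gives $\dot y=\mathrm{Im}\,u\ge2\eta$ on $\Gamma$, with two consequences. First, each trajectory in $\Gamma$ is a graph $x=X(y)$ over all real $y$, solving $dX/dy=\mathrm{Re}\,u/\mathrm{Im}\,u$. Second, $\partial_x\psi$ is bounded below by a positive constant on $\Gamma$. By compactness there is then a length $\ell>0$ such that distinct points of $\Gamma$ with equal $y$ and equal level are at least $\ell$ apart.

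Choose one trajectory $X_0$, and shift $\psi$ so that its level is zero. Its translate

$$X_\lambda(y)=X_0(y-\mathrm{Im}\,\lambda)+\mathrm{Re}\,\lambda$$

has level $\mathrm{Re}\,\lambda$. These levels are distinct and dense in $\mathbb R$, because no nonzero period has $\mathrm{Re}\,\lambda=0$. Since $\psi-x$ is bounded on $\Gamma$, we have $|X_\lambda-\mathrm{Re}\,\lambda|\le B$ for a constant $B$.

The graphs are ordered by level. Indeed, graphs of different levels never meet. If $X_\lambda<X_0$ held with $\mathrm{Re}\,\lambda>0$, repeated translation would give $X_{n\lambda}<X_0$ for all $n\ge1$. This contradicts $X_{n\lambda}\ge n\,\mathrm{Re}\,\lambda-B$.

Now take a pinned vortex at $(x_P,y_P)$, and define

$$s=\sup\{\mathrm{Re}\,\lambda:X_\lambda(y_P)<x_P\},\qquad X^-=\sup_{\mathrm{Re}\,\lambda<s}X_\lambda,\qquad X^+=\inf_{\mathrm{Re}\,\lambda>s}X_\lambda.$$

As monotone limits of trajectories, $X^\pm$ are trajectories in $\Gamma$. Both have level $s$, because the levels are dense. The pinned vortex is not in $\Gamma$, so $X^-(y_P)<x_P<X^+(y_P)$. By uniqueness the two graphs never meet, and they bound a strip of width at least $\ell$ at every $y$.

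Translating this strip by $\lambda$ gives the corresponding strip of level $s+\mathrm{Re}\,\lambda$. Strips of different levels are disjoint, since one of the graphs $X_{\lambda'}$ lies between them. Infinitely many periods have $0<\mathrm{Re}\,\lambda<1$. Their strips cut the line $y=0$ in disjoint intervals of length at least $\ell$, all contained in $[s-B,\,s+1+B]$. This is impossible, and the claim follows.

## Survival of the avalanche

Call a maximal time interval with $K=1$ a *lone stage*, and call it *high* if it begins with $v\ge v_1$. A lone stage begins either at the first release or at a capture. By rule (ii) and Eq. (S7), the expected number of captures at $v\ge v_1$ is at most $\nu E_0/4\gamma\eta^2$. The expected number of high stages is therefore at most $1+\nu E_0/4\gamma\eta^2$.

Given the history up to the start of a high stage, the probability that it ends in a capture within a time $T$ is at most $\nu T$. Let $\mathcal F$ be the event that this happens in at least one high stage. Summing over stages gives $\Pr(\mathcal F)\le p$, with $p$ as in Eq. (5).

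Suppose that the lag does not fall below $v_1$ while vortices are free. By Eq. (S7), the avalanche stops in finite time. Captures occur singly, so it stops at the end of a lone stage. That stage is high and remains in $\mathcal K$, so it lasts less than $T$, and $\mathcal F$ occurs. This proves the first part of the main result.

For the second part, let $\Phi_1$ be the supremum of $\Phi$ over allowed states with $K=1$ and $E\le E_0$, and set

$$\delta=\frac{\Phi_1}{Mv_*}.\tag{S8}$$

Suppose the avalanche stops at a lag $v_f>v_1+\delta$. Since $E$ never increases, throughout the last lone stage

$$v^2\ge v_f^2-\frac{2\Phi_1}{M}>(v_1+\delta)^2-2\delta v_*\ge v_1^2.$$

By continuity, $v>v_1$ during that whole stage, and again $\mathcal F$ occurs.

It remains to estimate $\delta$ for a dilute array obeying (iii). The initial state is fully pinned, so we may take

$$E_0=\tfrac12Mv_c^2+\frac{N^2\kappa}{4\pi}\Big[\ln\frac LD+C\Big].$$

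The second term is small compared with the first, so $|v|\le2v_c$ at all times.

In a lone stage, the free vortex induces at any pinned one a speed of at most $v_c+|v|+\varepsilon$. By Eq. (S1), the two are at least $d/5$ apart. Pinned vortices are farther apart than this, so $\Phi_1\le(N^2\kappa/4\pi)[\ln(5L/d)+C]$. Hence

$$\frac{\delta}{v_c}\le\frac{2\pi}{1-f}\Big(\frac{Nd}{L}\Big)^2\Big[\ln\frac{5L}{d}+C\Big]\ll1.$$

The lag drops by at least $v_c/2-2\varepsilon-\eta-\delta$, which gives the lower bound in Eq. (6). The final array again obeys (iii), so the same constants apply to the next glitch.

## Knock-on cross section

For one free and one pinned vortex in an unbounded flow with $\gamma=0$, the knock-on can be solved exactly. Put the pinned vortex at the origin and the free one at $z=-(\hbar/mv)\zeta$, and let $q=v_c/v>1$.

The free vortex conserves $\chi=\mathrm{Re}\,\zeta-\ln|\zeta|$, which has a saddle at $\zeta=1$ with $\chi=1$. It releases the pinned vortex on entering the disk $|1+1/\zeta|\ge q$. On the boundary of this disk, with $r=|\zeta|$,

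$$\chi=\tfrac12\left[(q^2-1)r^2-1\right]-\ln r,\qquad\frac1{q+1}\le r\le\frac1{q-1}.$$

Since $\chi$ is harmonic and diverges to $+\infty$ at the origin, its minimum over the disk lies on the boundary. It equals $\frac12\ln(q^2-1)$.

All streamlines with $\chi<1$ are open, and those with $\chi$ above this minimum enter the disk. Open streamlines with $\chi>1$ lie in $\mathrm{Re}\,\zeta>1$. They reach the disk only if $q<2$, and then up to $\chi=(q-1)^{-1}+\ln(q-1)$. The cross section is $\sigma=(\hbar/mv)\Delta\chi$, where $\Delta\chi$ is the range of levels that hit:

$$\Delta\chi=\begin{cases}\dfrac1{q-1}-\dfrac12\ln\dfrac{q+1}{q-1},&1<q\le2,\\[2mm]1-\dfrac12\ln(q^2-1),&2\le q\le\sqrt{1+e^2},\\[1mm]0,&q\ge\sqrt{1+e^2}.\end{cases}\tag{S9}$$

An isolated incoming vortex therefore causes no unpinning below $v_c/\sqrt{1+e^2}\simeq0.345\,v_c$.

As a kinetic estimate, not used in the proof, the knock-on rate is $(N/A)v\sigma=\Omega\Delta\chi/\pi$. At $v=v_c/2$ this is about one event per rotation period. It suggests that giant glitches set in once $\nu$ falls well below $\Omega$.

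## Robustness of the result

The proof uses only an upper bound on the flow that a pinned vortex can withstand. It is unchanged if thresholds vary with position or direction within $[v_{\min},v_c]$. Under rule (iii), the glitch remains giant whenever $v_{\min}>v_c/2$.

The crystal may also rescale the velocity in Eq. (2) by a smooth factor bounded between two positive constants. This only reparametrizes the lone trajectory and changes the constants in Eqs. (5) and (S7).

Finally, both values in Eq. (4) are optimal as stalling lags in the plane. For $v_c/2$, this is the two-vortex configuration of the main text. For $(1-1/N)v_c$, place the free vortex at the origin and pinned vortices on the radial axis at

$$x_j=\frac{\kappa\,t_j}{4\pi(v_c-v)},$$

where $t_j$ are the zeros of the Laguerre polynomial $L^{(1)}_{N-1}$. Laguerre's equation gives $t_j^{-1}+\sum_{k\ne j}(t_j-t_k)^{-1}=\frac12$, so every pinned vortex feels exactly $v_c$. By Eq. (S4), the free one is at rest when $v=(1-1/N)v_c$.

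This is the dislocation pile-up of Eshelby, Frank and Nabarro [21], and it is the kind of configuration that rule (iii) removes. We expect such pile-ups to form rarely, but we have not proved that the factor $1/2$ holds without that rule.
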